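\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

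\title{On Reconstructing Arbitrary Configurations of Points in $\PP^d$
from Sub-configurations of Bounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boutin and Kemper showed that a generic configuration of points in
$\PP^2$ is determined, up to a projective transformation and a
relabeling, by its sub-configurations of five points. We remove the
genericity hypothesis. In characteristic zero, every finite subset of
$\PP^d$ is determined, modulo any subgroup of $\PGL_{d+1}$, by its
sub-configurations of at most $k(d)$ points, where $k(d)$ depends only
on~$d$. In particular, this holds for rigid motions of $\RR^d$. No such
bound exists over an infinite field of positive characteristic. For
$d\ge2$ we also show that $d+3$ points suffice on an explicit dense open
set, whereas $2d+1$ points do not suffice in general.
\end{abstract}

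\section*{Introduction}

Suppose that we wish to decide whether two unlabeled sets of points are
pictures of the same object, and that we can only compare small parts of
them. Let a group $G$ act on a set $X$. For a finite set $A\subseteq X$,
let $\mu_{k,G}(A)$ be the multiset of the $G$-orbits of the $k$-element
subsets of $A$. As in~\cite{BK}, we call $A$ \emph{reconstructible from
$k$-subsets modulo $G$} if every finite $B\subseteq X$ with
$\mu_{k,G}(B)=\mu_{k,G}(A)$ has the form $gA$ with $g\in G$.

Boutin and Kemper~\cite[Corollary~3.5]{BK} proved that, over an infinite
field, the configurations in a dense open subset of $(\PP^2)^n$ are
reconstructible from $5$-subsets modulo $\PGL_3$. They deduced that
$6$-subsets suffice generically for every subgroup
\cite[Corollary~4.3]{BK}. Their open set is not explicit, and nothing is
asserted outside it. Yet configurations with repeated motifs, such as
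parts of grids or of regular polygons, are common.

Results about \emph{all} configurations come from the combinatorial
literature, where $\mu_{k,G}(A)$ is called the $k$-deck. Alon, Caro,
Krasikov and Roditty~\cite{ACKR} gave bounds for general actions, but
these are not uniform in the size of the problem. Gr\"unbaum and
Moore~\cite{GM} found the uniform bound~$6$ for finite cyclic groups.
Finite abelian groups were treated by Pebody~\cite{P}, and by Casper and
Orozco~\cite{CO}, who give the sharp bound $3r+3$ for rational functions
on groups of rank~$r$. Pebody, Radcliffe and Scott~\cite{PRS} proved that
all finite subsets of the Euclidean plane are reconstructible from their
subsets of at most $18$ points, and Radcliffe and Scott~\cite{RS} showed
how bounds behave under group extensions. Such methods are suited to
groups built from abelian and finite pieces. We know of no earlier
uniform bound for $\PGL_2(\mathbb C)$, for $\PGL_3(\RR)$, or for the rigid
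motions of $\RR^3$, all of which contain free subgroups of rank two.

Our main result (Theorem~\ref{tMain}) covers all these groups.
\begin{quote}\em
For every $d$ there is an integer $k(d)$ such that, for every field $K$ of
characteristic zero and every subgroup $G\le\PGL_{d+1}(K)$, every finite
subset of $\PP^d(K)$ with at least $k(d)$ points is reconstructible from
$k(d)$-subsets modulo~$G$.
\end{quote}

In Section~\ref{sGen} we settle the generic case in all dimensions
$d\ge2$. There $(d+3)$-subsets suffice for every subgroup and in every
characteristic, under an explicit condition on the configuration. For
$d=2$ this sharpens the two reconstruction principles quoted
from~\cite{BK}. Section~\ref{sPat} contains the main new step. We show
that every finite set $S$ of invertible matrices over $\Qb$ has a subset
$T$ of bounded size such that the matrices which move $T$ into $S$
generate a virtually solvable group. The one deep result that we quote is
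Breuillard's height gap theorem~\cite{Br}. In Section~\ref{sFun} we deduce
a reconstruction theorem for functions on linear groups, and in
Section~\ref{sMain} we apply it to point configurations. The last section
treats Euclidean and other groups and gives two examples. They show that
characteristic zero is necessary and that $k(d)\ge2d+2$. In particular,
the five-point principle of~\cite{BK} fails for some arbitrarily large
real configurations with no three points collinear. We do not determine
the least possible value of $k(d)$.

Throughout we use the following standard observation. If $|A|\ge k$ and
$\mu_{k,G}(A)=\mu_{k,G}(B)$, then $|A|=|B|$. Moreover
$\mu_{j,G}(A)=\mu_{j,G}(B)$ for $j\le k$, since each $j$-subset lies in
$\binom{|A|-j}{k-j}$ subsets of size~$k$. Consequently
\begin{equation}\label{eTuple}
|Gx\cap A^j|=|Gx\cap B^j|\qquad\text{for all $j\le k$ and $x\in X^j$.}
\end{equation}

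\section{The generic case}\label{sGen}

In this section $K$ is an infinite field, $d\ge2$ and $n\ge d+3$. Take $n$
vectors of $d+1$ indeterminates. The determinants of $d+1$ of these
vectors, called brackets, are irreducible, and different index sets give
non-proportional brackets. For a list $R$ of $d-1$ indices and four
further indices, all distinct, define the \emph{cross-ratio}
\[
c_{R;i,j,l,m}:=\frac{[R,i,j]\,[R,l,m]}{[R,i,l]\,[R,j,m]}.
\]
It is a $\PGL_{d+1}$-invariant, and its inverse is $c_{R;i,l,j,m}$. Its
\emph{support} is $R\cup\{i,j,l,m\}$. Each of the four brackets omits two
elements of the support. The omitted pairs are the edges of a $4$-cycle,
whose \emph{diagonals} are $\{i,m\}$ and $\{j,l\}$. For one more
index~$r$ we have
\begin{equation}\label{eRel}
c_{R;i,j,l,m}=c_{R;r,j,l,m}\cdot c_{R;i,j,l,r}.
\end{equation}
For $d=2$ this relation is central in~\cite{BK}, and the following lemma
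is a variant of the analysis given there.

\begin{lemma}\label{lCross}
Let $c=c'c''$ be an identity between cross-ratios with pairwise distinct
supports $I,J,L$. Then $I\setminus J=\{i\}$ and $I\setminus L=\{m\}$, where
$\{i,m\}$ is a diagonal of~$c$, and $|I\cup J\cup L|=d+4$.
\end{lemma}

\begin{proof}
Every bracket of $c$ occurs in $c'$ or in $c''$. So each edge of the
$4$-cycle contains one of the non-empty sets $I\setminus J$ and
$I\setminus L$. An index lies on at most two edges, and two indices lie
together on at most one. This gives the first assertion. Applying it to
$c'=c\cdot(c'')^{-1}$, we see that $J\setminus I$ and $J\setminus L$ are
different singletons. Hence $J\setminus I\subseteq L$, and
$I\cup J\cup L=I\cup J$ has $d+4$ elements.
\end{proof}

Let $f$ be the product of all brackets and of the numerators of all
non-zero rational functions $c-c'c''$, where $c,c',c''$ are cross-ratios
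with pairwise distinct supports. This is a non-zero polynomial,
homogeneous in each vector.

\begin{theorem}\label{tGen}
If $P_1,\dots,P_n\in\PP^d(K)$ and $f(P_1,\dots,P_n)\ne0$, then
$A:=\{P_1,\dots,P_n\}$ is reconstructible from $(d+3)$-subsets modulo every
subgroup $G\le\PGL_{d+1}(K)$.
\end{theorem}

\begin{proof}
Let $\mu_{d+3,G}(B)=\mu_{d+3,G}(A)$. Then $|B|=n$, and any $d+1$ points of
$B$ are independent. For each $(d+3)$-subset $M\subseteq B$ choose
$g_M\in G$ such that $M\mapsto g_MM$ is a bijection onto the
$(d+3)$-subsets of $A$. We use the points themselves as indices.

Fix $U\subseteq B$ with $|U|=d+4$. For $r\in U$ put
$g_r:=g_{U\setminus\{r\}}$ and $I_r:=g_r(U\setminus\{r\})$. Write
$U=R\cup\{i,j,l,m,r\}$ in any way. Transporting the three terms
of~\eqref{eRel} by $g_r$, $g_i$ and $g_m$, we obtain an equation
$c=c'c''$ which holds at $A$ and has the distinct supports $I_r,I_i,I_m$.
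As $f$ does not vanish at $A$, it is an identity.

By Lemma~\ref{lCross}, all $I_r$ lie in one set $W$ of size $d+4$, say
$I_r=W\setminus\{\tau(r)\}$. Moreover $\tau\{i,m\}$ equals $g_r\{i,m\}$ or
$g_r\{j,l\}$. Given $r,i,m$, there are at least three choices for
$\{j,l\}$, because $d\ge2$. Thus $\tau\{i,m\}=g_r\{i,m\}$ for all pairs in
$U\setminus\{r\}$, so $g_r=\tau$ on $U\setminus\{r\}$. Any two of the $g_r$
therefore agree on $d+2$ points in general position, and so are equal.

We can pass between any two $(d+3)$-subsets of $B$ by exchanging one point
at a time. Hence all $g_M$ are equal to one $g\in G$, and $gB=A$.
\end{proof}

The number $d+3$ is optimal, since any two $(d+2)$-sets in general
position are projectively equivalent.

\section{Patterns in finite sets of matrices}\label{sPat}

For a finite set $S$ in a group and $\emptyset\ne T\subseteq S$, put
\[
E_S(T):=\{g\mid gT\subseteq S\}.
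\]
Thus $1\in E_S(T)\subseteq SS^{-1}$. If $S_1=E_S(T_1)$ and
$\emptyset\ne T_2\subseteq S_1$, then
\begin{equation}\label{eComp}
T_2T_1\subseteq S\quad\text{and}\quad E_{S_1}(T_2)=E_S(T_2T_1).
\end{equation}
Our aim is to choose a small $T$ for which $E_S(T)$ generates a virtually
solvable group. We begin with the facts that we quote.

First, there is an integer $J(m)$ such that every virtually solvable
subgroup of $\GL_m(\Qb)$ has a triangularizable normal subgroup of index at
most $J(m)$ (see \cite[Chapters 3 and 10]{W}, or \cite[Section~7.3]{Br}).

Next, let $K$ be a number field. For each place $v$, let $|\cdot|_v$ extend
a standard absolute value of $\QQ$, and put
$w_v:=[K_v:\QQ_v]/[K:\QQ]$. Then $\sum_vw_v\log|x|_v=0$ for $x\in K^*$, and
the archimedean weights sum to~$1$. Let $X_v$ be the set of norms on
$K_v^m$ which are Euclidean or Hermitian if $v$ is archimedean, and
ultrametric otherwise. Any two norms $N,N'\in X_v$ have a common orthogonal
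basis $e_1,\dots,e_m$, and we set
\[
\dist(N,N'):=\Bigl(\sum_i\log^2\bigl(N'(e_i)/N(e_i)\bigr)\Bigr)^{1/2}.
\]
This is the symmetric space or the extended building of $\GL_m(K_v)$. It
is a proper CAT(0) space, on which $\GL_m(K_v)$ acts isometrically by
$gN:=N\circ g^{-1}$ (see \cite[II.10]{BH} and \cite{Pa}). Let $\|g\|_N$ be
the operator norm. In a common orthogonal basis for $N$ and $N\circ g$, the
ratios $N(ge_i)/N(e_i)$ have maximum $\|g\|_N$ and product $|\det g|_v$.
So for $g\in\SL_m(K_v)$ we have
\begin{equation}\label{eNorm}
0\le\log\|g\|_N\le\dist(N,gN)\le m^2\log\|g\|_N,\qquad
\|g^{-1}\|_N\le\|g\|_N^{m-1}.
\end{equation}

A \emph{base point} is a family $o=(o_v)$ with $o_v\in X_v$, such that
$o_v$ is the standard norm for almost all~$v$. For $g\in\SL_m(K)$ put
\[
h_o(g):=\sum_vw_v\log\|g\|_{o_v}.
\]
For a finite set $F\subseteq\SL_m(K)$, let
$h(F):=\sum_vw_v\log\max_{g\in F}\|g\|_v$, using the standard norms. The
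height gap theorem \cite[Theorem~3.1]{Br} provides $\varepsilon>0$,
depending only on $m$, such that $\lim_n h(F^n)/n>\varepsilon$ whenever
$\langle F\rangle$ is not virtually solvable. Replacing the standard norms
by the $o_v$ changes $h(F^n)$ by an amount bounded independently of~$n$.
Hence, for every base point~$o$,
\begin{equation}\label{eGap}
\sum_{g\in F}h_o(g)>\varepsilon\qquad
\text{if $\langle F\rangle$ is not virtually solvable.}
\end{equation}

We need a notion of center whose stability estimate can be summed over any
number of places. The following one resembles the smoothed medians of
robust statistics. For a finitely supported probability measure $\mu$ on a
proper CAT(0) space, put
\begin{gather*}
r(\mu):=\min_z\int\dist(z,x)\,d\mu(x),\qquad
f_\mu(z):=\int\sqrt{r(\mu)^2+\dist(z,x)^2}\,d\mu(x),\\
\Phi(\mu):=\min_zf_\mu(z).
\end{gather*}
Then $r(\mu)\le\Phi(\mu)\le2r(\mu)$. Let $c(\mu)$ be a point where $f_\mu$
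is minimal.

\begin{lemma}\label{lCenter}
Let $g$ be an isometry, $\nu:=(\mu+g\mu)/2$ and
$\Delta:=\Phi(\nu)-\Phi(\mu)$. Then $\Delta\ge0$ and
\[
\dist\bigl(c(\mu),g\,c(\mu)\bigr)\le20\Delta+23\sqrt{r(\mu)\Delta}.
\]
\end{lemma}

\begin{proof}
Write $r,\Phi,c$ for $r(\mu),\Phi(\mu),c(\mu)$. We first claim that
\begin{equation}\label{eStab}
f_\mu(z)=\Phi+e\quad\Longrightarrow\quad
\delta:=\dist(z,c)\le5e+8\sqrt{re}.
\end{equation}
If $e\ge r$, then $\delta\le f_\mu(z)+f_\mu(c)\le4r+e\le5e$. So let $e<r$,
and let $z'$ be the midpoint of $z$ and~$c$. For a point $x$ put
\[
a:=\dist(z,x),\quad b:=\dist(c,x),\quad
\alpha:=\sqrt{r^2+a^2},\quad\beta:=\sqrt{r^2+b^2},
\]
and $s:=(\alpha+\beta)/2$. We have $|a-b|\le\delta$ and
$(\alpha+\beta)^2\ge4r^2+(a+b)^2$, so
\[
(\alpha-\beta)^2=\frac{(a-b)^2(a+b)^2}{(\alpha+\beta)^2}
\le\delta^2\Bigl(1-\frac{r^2}{s^2}\Bigr).
\]
The CAT(0) inequality now gives
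\[
r^2+\dist(z',x)^2\le\frac{\alpha^2+\beta^2}2-\frac{\delta^2}4
=s^2+\frac{(\alpha-\beta)^2-\delta^2}4\le s^2-\frac{\delta^2r^2}{4s^2}.
\]
The square root of the right side is at most $s-\delta^2r^2/(8s^3)$. The
mean of $s$ is $\sigma:=\Phi+e/2\le5r/2$. By Jensen's inequality,
$\Phi\le f_\mu(z')\le\sigma-\delta^2r^2/(8\sigma^3)$. Thus
$\delta^2\le4e\sigma^3/r^2\le64re$, which proves~\eqref{eStab}.

Clearly $r(\nu)\ge r$. For $z:=c(\nu)$ this yields
$\Phi(\nu)\ge\bigl(f_\mu(z)+f_\mu(g^{-1}z)\bigr)/2$. Hence $\Delta\ge0$,
and \eqref{eStab} applies to both $z$ and $g^{-1}z$ with $e\le2\Delta$.
Since $\dist(c,gc)\le\dist(c,z)+\dist(g^{-1}z,c)$, the lemma follows.
\end{proof}

The next lemma says that a pattern of bounded size reduces heights by any
prescribed factor.

\begin{lemma}\label{lShrink}
Let $S\subseteq\SL_m(K)$ be finite and non-empty, with $h_o(s)\le R$ for
all $s\in S$, and let $n\ge1$. Then there are a non-empty $T\subseteq S$
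with $|T|\le2^n$ and a base point $c$ such that
\[
h_c(g)\le86\,m^2R/\sqrt n\qquad\text{for all }g\in E_S(T).
\]
\end{lemma}

\begin{proof}
For a tuple $t=(t_i)$ of elements of $S$, let $\mu_{t,v}$ be the average of
the point masses at the $t_io_v$. Put
$\Phi(t):=\sum_vw_v\Phi(\mu_{t,v})$. By~\eqref{eNorm},
$0\le\Phi(t)\le R_1:=2m^2R$. Let $\Phi_j$ be the maximum of $\Phi(t)$ over
the tuples of length $2^j$. For some $j<n$ we have
$\Phi_{j+1}-\Phi_j\le R_1/n$. Take a tuple $t$ attaining $\Phi_j$, let $T$
be its set of entries, and put $c_v:=c(\mu_{t,v})$. For almost all $v$ the
measure $\mu_{t,v}$ is concentrated at $o_v$, so $c$ is a base point.

If $g\in E_S(T)$, then the concatenation $(t,gt)$ is a tuple in $S$ of
length $2^{j+1}$, with measures $(\mu_{t,v}+g\mu_{t,v})/2$. The increments
$\Delta_v\ge0$ of Lemma~\ref{lCenter} therefore satisfy
$\sum_vw_v\Delta_v\le R_1/n$. Also $\sum_vw_vr(\mu_{t,v})\le R_1$. That
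lemma, \eqref{eNorm} and the Cauchy--Schwarz inequality give
$h_c(g)\le20R_1/n+23R_1/\sqrt n$.
\end{proof}

Put $M:=2m^3$. We call $(g_1,\dots,g_M)\in\SL_m(\Qb)^M$ \emph{good} if any
$m^2$ of its entries form a basis of the space of $m\times m$ matrices, and
the entries generate a group which is not virtually solvable. Inserting a
generic element to prevent cancellation in a matrix product is a familiar
device (compare~\cite{AMS}). Here is a version for all places at once.

\begin{lemma}\label{lGrow}
There is a constant $C>0$, depending only on $m$, such that for every good
tuple in $\SL_m(K)$, every base point $o$ and all $u,y\in\SL_m(K)$,
\[
\frac1M\sum_{i=1}^Mh_o(ug_iy)\ge h_o(y)+\frac12h_o(u)-C\max_ih_o(g_i).
\]
\end{lemma}

\begin{proof}
Put $q:=m^2$. Fix $v$, write $N:=o_v$ and $\|\cdot\|:=\|\cdot\|_N$, and let
$\epsilon_v$ be $1$ if $v$ is archimedean and $0$ otherwise. For $q$
matrices $a_i$, let $\det(a_1,\dots,a_q)$ be the $q\times q$ determinant of
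their entries. It is invariant under simultaneous conjugation. In an
orthogonal basis, the $(j,l)$-entry of a matrix $a$ has absolute value at
most $\|a\|N(e_l)/N(e_j)$. These ratios have product $1$ over all $(j,l)$,
so
\begin{equation}\label{eHad}
|\det(a_1,\dots,a_q)|_v\le(q!)^{\epsilon_v}\prod_i\|a_i\|.
\end{equation}
For a $q$-subset $I\subseteq\{1,\dots,M\}$, let $D_I\in K^*$ be the
determinant of the $g_i$ with $i\in I$, and put
\[
b_{I,v}:=\epsilon_v\log(q\cdot q!)+\sum_{i\in I}\log\|g_i\|-\log|D_I|_v\ge0.
\]

Choose non-zero vectors $x,z$ at which the operator norms of $u,y$ are
attained, and a non-zero linear form $\ell$ with
$|\ell(yz)|_v=\|\ell\|N(yz)$. The map $a:=\ell(\cdot)x$ satisfies
$\|uay\|\ge\|u\|\,\|a\|\,\|y\|$. Write $a=\sum_{i\in I}\lambda_ig_i$. By
Cramer's rule, \eqref{eHad} and $\|g_i\|\ge1$, we have
$q^{\epsilon_v}|\lambda_i|_v\le\|a\|\exp(b_{I,v})$. It follows that
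\[
\max_{i\in I}\log\|ug_iy\|\ge\log\|u\|+\log\|y\|-b_{I,v}.
\]
Put $\beta_v:=\sum_Ib_{I,v}+m\sum_i\log\|g_i\|$. Then fewer than $q$
indices $i$ violate
\[
\log\|ug_iy\|\ge\log\|y\|+\log\|u\|-\beta_v,
\]
while by~\eqref{eNorm} all indices satisfy
\[
\log\|ug_iy\|\ge\log\|y\|-(m-1)\log\|u\|-\beta_v.
\]
Since $q/M=1/(2m)$, the average of $\log\|ug_iy\|$ is at least
$\log\|y\|+\frac12\log\|u\|-\beta_v$.

Now sum over $v$. The terms $\log|D_I|_v$ disappear by the product formula,
so $\sum_vw_v\beta_v\le C'(1+\max_ih_o(g_i))$ with $C'$ depending only
on~$m$. By~\eqref{eGap}, $1\le(M/\varepsilon)\max_ih_o(g_i)$. This
completes the proof.
\end{proof}

We can now play the last two lemmas against each other.

\begin{prop}\label{pGood}
There is an integer $k_0(m)$ such that every finite non-empty set
$S\subseteq\SL_m(\Qb)$ has a non-empty subset $T$ with $|T|\le k_0(m)$ for
which no good tuple has all its entries in $E_S(T)$.
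\end{prop}

\begin{proof}
Choose $n$ with $86m^2/\sqrt n\le1/(8C)$, and put $k_0(m):=2^nM+1$. Suppose
that $S$ is a counterexample, and let $K$ be a number field with
$S\subseteq\SL_m(K)$. Put
\[
R:=\inf_{T,\,o}\ \max_{g\in E_S(T)}h_o(g),
\]
where $o$ runs through the base points and $T$ through the non-empty
subsets of $S$ of size at most $M$. Every such $E_S(T)$ contains a good
tuple, so $R>0$ by~\eqref{eGap}.

Choose $T_1$ and $o$ for which the maximum is at most $2R$, and apply
Lemma~\ref{lShrink} to $E_S(T_1)$. By~\eqref{eComp} we obtain a set
$T_2T_1\subseteq S$ of size at most $2^nM$ and a base point $c$ such that
$h_c\le R/(4C)$ on $E_S(T_2T_1)$. Let $y\in S$ maximize $h_c$ on $S$. By
assumption, $E_S(T_2T_1\cup\{y\})$ contains a good tuple
$(g_1,\dots,g_M)$. Then $T_3:=\{g_1y,\dots,g_My\}$ is a subset of $S$.

For $u\in E_S(T_3)$, all $ug_iy$ lie in $S$, so $h_c(ug_iy)\le h_c(y)$.
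Lemma~\ref{lGrow} gives $h_c(u)\le2C\max_ih_c(g_i)\le R/2$. As
$|T_3|\le M$, this contradicts the definition of~$R$.
\end{proof}

It remains to produce good tuples from the failure of virtual solvability.
We use a dimension count in the spirit of the escape from subvarieties
of~\cite{EMO}.

\begin{theorem}\label{tPat}
For every $m$ there is an integer $\kappa(m)$ such that every finite
non-empty set $S\subseteq\GL_m(\Qb)$ has a non-empty subset $T$ with
$|T|\le\kappa(m)$ for which $E_S(T)$ generates a virtually solvable group.
\end{theorem}

\begin{proof}
Embedding $\GL_m$ in $\SL_{m+1}$ and renaming $m$, we may assume
$S\subseteq\SL_m(\Qb)$.

\emph{Step 1: constants.} Up to isomorphism there are finitely many
non-zero semisimple Lie algebras $\fs$ over $\Qb$ of dimension at most
$m^2$. For each of them fix a simple ideal $\fg$, and put $n:=\dim\fg$ and
$M:=2n^3$. Let $\Int(\fs)$ be the identity component of $\Aut(\fs)$. For
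$a\in\End(\fs)$, let $\bar a\in\End(\fg)$ be the block belonging to the
direct summand $\fg$. Then $a\mapsto\bar a$ maps $\Int(\fs)$
homomorphically onto $\Int(\fg)\subseteq\SL_n(\Qb)$. Let
$P_\fs(a_1,\dots,a_M)$ be the product of the following polynomials on
$\End(\fs)^M$:
\begin{enumerate}
\item[(i)] the $p(a_i)$, where $p$ is a polynomial which vanishes on
$\Aut(\fs)\setminus\Int(\fs)$ but not at~$1$;
\item[(ii)] the determinants of any $n^2$ of the $\bar a_i$;
\item[(iii)]
$\operatorname{tr}(\bar a_1^{\,e}\bar a_2^{\,e}\bar a_1^{-e}\bar a_2^{-e})-n$,
where $e:=J(n)!$ and inverses are replaced by adjugates.
\end{enumerate}
No factor vanishes identically on $\Int(\fs)^M$. For (ii) this follows from
Burnside's theorem, as $\Int(\fg)$ acts irreducibly on $\fg$. For (iii),
take a non-trivial homomorphism $\SL_2\to\Int(\fg)$. The matrices
$\diag(t,t^{-1})$ and
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ are $e$-th
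powers, and the trace on $\fg$ of their commutator $\diag(t^2,t^{-2})$ is
not constant. Since $\Int(\fs)^M$ is irreducible, $P_\fs$ does not vanish
identically on it.

If $a_i\in\Aut(\fs)$ and $P_\fs(a_1,\dots,a_M)\ne0$, then all $a_i$ lie in
$\Int(\fs)$ and $(\bar a_1,\dots,\bar a_M)$ is good. Indeed, in a virtually
solvable subgroup of $\SL_n(\Qb)$ a commutator of $e$-th powers is
unipotent, so (iii) would vanish. Put $D:=m\cdot\max_\fs\deg P_\fs$ and
$L:=1+\max_\fs k_0(n)$.

\emph{Step 2: the pattern.} For a set $E$ of $m\times m$ matrices, let
$\cI(E)$ be the space of polynomials of degree at most $D$ vanishing
on~$E$. Start with a singleton $T_0\subseteq S$, and write
$S_1:=E_S(T_0)$. We want
\begin{equation}\label{eDense}
\cI\bigl(E_{S_1}(T)\bigr)=\cI(S_1)\qquad
\text{whenever $1\in T\subseteq S_1$ and $|T|\le L$.}
\end{equation}
If some $T$ violates this, replace $T_0$ by $TT_0$. By~\eqref{eComp}, this
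strictly enlarges $\cI(S_1)$. So we reach~\eqref{eDense} after at most
$\binom{m^2+D}{D}$ steps, with $|T_0|$ bounded in terms of~$m$.

Let $\Lambda:=\langle S_1\rangle$, with Zariski closure $H$. For
$p\in\cI(S_1)$ and $g\in S_1$, the polynomial $x\mapsto p(xg)$ vanishes on
$E_{S_1}(\{1,g\})$, so it lies in $\cI(S_1)$. Thus right translation by $g$
maps the finite-dimensional space $\cI(S_1)$ injectively into itself, hence
onto itself. The same then holds for all $g\in\Lambda$. Evaluating at
$1\in S_1$ shows that $\cI(S_1)=\cI(\Lambda)=\cI(H)$.

\emph{Step 3: conclusion.} Suppose that $\Lambda$ is not virtually
solvable. Then the quotient $\fs$ of $\operatorname{Lie}H$ by its radical
is non-zero. The adjoint action gives a homomorphism
$\alpha\colon H\to\Aut(\fs)$ whose image contains $\Int(\fs)$. Its matrix
entries are restrictions of polynomials of degree at most~$m$. Put
\[
S':=\bigl\{\overline{\alpha(s)}\bigm|s\in S_1,\ \alpha(s)\in\Int(\fs)\bigr\}
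\subseteq\SL_n(\Qb).
\]
This set contains $1$. Let $T'\subseteq S'$ be given by
Proposition~\ref{pGood}. Lift $T'$ to $S_1\cap\alpha^{-1}(\Int(\fs))$ and
add the element $1$, obtaining a set $T$ with $|T|\le L$.

The function $P_\fs(\alpha(g_1),\dots,\alpha(g_M))$ is non-zero somewhere
on $H^M$ and has degree at most $D$ in each $g_i$. Since
$\cI(E_{S_1}(T))=\cI(H)$, we can move the $g_i$ into $E_{S_1}(T)$ one at a
time while keeping it non-zero. The $\overline{\alpha(g_i)}$ then form a
good tuple in $E_{S'}(T')$, a contradiction. So $T_0$ has the required
property.
\end{proof}

\section{Functions on linear groups}\label{sFun}

All functions in this section have finite support. The \emph{correlations
of order $j$} of a function $f\colon\Gamma\to\QQ$ on a group $\Gamma$ are
the numbers
\[
\sum_{g\in\Gamma}f(gy_1)\cdots f(gy_j)\qquad(y_1,\dots,y_j\in\Gamma).
\]
Let $\rho(\Gamma)$ be the least $k\ge1$ (possibly $\infty$) such that any
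two functions $f,f'$ with the same correlations of all orders up to $k$ are
\emph{translates}, meaning that $f'(g)=f(\gamma g)$ for a fixed
$\gamma\in\Gamma$.

For functions with values in $\QQ^I$, where $I$ is any set, we allow each
factor of a correlation to be any coordinate. The same $\rho(\Gamma)$ works
for these. Indeed, we can compose $f$ and $f'$ with a finite linear
combination of coordinates which is injective on the finite set formed by
$0$ and their values.

For $f\colon\Gamma\to\QQ$ and a finite non-empty $T\subseteq\Gamma$, define
the vector-valued function
\[
f^T(g):=\prod_{t\in T}f(gt)\cdot\bigl(1,(f(gy))_{y\in\Gamma}\bigr).
\]
Its correlations of order $j$ are correlations of $f$ of order at most
$j(|T|+1)$. Moreover,
\begin{equation}\label{eShare}
\text{if $f^T$ and $f'^{\,T}$ share a non-zero value, then $f$ and $f'$ are
translates.}
\end{equation}

Part~(c) of the next lemma is a weak form of results of~\cite{GM,P,CO}, and
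part~(d) is a form of the extension principle of~\cite{RS}. We include
proofs of the versions that we need.

\begin{lemma}\label{lRho}
\begin{enumerate}
\item[(a)] Suppose that for every finite $U\subseteq\Gamma$ there is a
homomorphism $\varphi\colon\langle U\rangle\to\Gamma'$ which is injective
on $U^{-1}U$, with $\rho(\Gamma')\le k$. Then $\rho(\Gamma)\le k$. In
particular, $\rho$ does not increase on passing to a subgroup.
\item[(b)] If $\Gamma$ is finite, then $\rho(\Gamma)\le|\Gamma|$.
\item[(c)] If $\Gamma$ is abelian and each of its finite subgroups can be
generated by $r\ge1$ elements, then $\rho(\Gamma)\le9r$.
\item[(d)] If $\Gamma_0$ is normal in $\Gamma$, then
$\rho(\Gamma)\le2\rho(\Gamma_0)\rho(\Gamma/\Gamma_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be the union of the supports of $f$ and $f'$. A correlation of
$f$ is the sum of $f(u_1)\cdots f(u_j)$ over the tuples in $U^j$ with
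prescribed quotients $u_1^{-1}u_i$. So the push-forwards of $f$ and $f'$
under $\varphi$ have the same correlations up to order $k$, and are
translates. This gives a value-preserving bijection $u'\mapsto u$ between
the supports of $f'$ and $f$ with
$\varphi(u_1^{-1}u_2)=\varphi(u_1'^{-1}u_2')$. By injectivity, $uu'^{-1}$
is constant.

(b) Take a linear form on $\QQ^\Gamma$ which is injective on the set of all
translates of $f$ and $f'$. The correlations give the first $|\Gamma|$
power sums of its values on the translates of $f$, and likewise for $f'$.
Now apply Newton's identities.

(c) A finitely generated subgroup has the form $\ZZ^a\times\Delta$ with
$\Delta$ finite. For a large prime $p$ it has a homomorphism to
$\ZZ/p\times\Delta$ which is injective on a given finite set, and the
latter group is generated by $r$ elements. By~(a), we may thus assume that
$\Gamma$ is finite. We write its dual group additively.

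The correlations determine the products
$\hat f(\chi_1)\cdots\hat f(\chi_j)$ of Fourier coefficients with
$\sum\chi_i=0$ and $j\le9r$. In particular, $\hat f$ and $\hat f'$ have the
same support $\Sigma$. Since $f$ is rational, $\Sigma$ is stable under
multiplication by integers prime to $|\Gamma|$. The function
$\theta:=\hat f'/\hat f$ on $\Sigma$ has product $1$ along every zero-sum
sequence of length at most $9r$.

Call a subgroup $L$ of the dual \emph{short} if each of its elements is a
sum of at most $3r$ elements of $\Sigma$. Using such sums, the rule
$\theta_L(\sum\chi_i):=\prod\theta(\chi_i)$ gives a well-defined character
of $L$, and any two of these characters agree where both are defined. By
the Chinese remainder theorem, every residue modulo $|\Gamma|$ is a sum of
two or three units. So for $\chi\in\Sigma$, every element of
$\langle\chi\rangle$ is a sum of at most three elements of $\Sigma$, and
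$\langle\chi\rangle$ is short. The Sylow $p$-subgroup of
$\langle\Sigma\rangle$ is generated by the $p$-parts of the elements of
$\Sigma$, hence by at most $r$ of them. It is therefore short as well. The
product of the characters of these Sylow subgroups agrees with
$\theta_{\langle\chi\rangle}$ on each $\langle\chi\rangle$, so it extends
$\theta$. Thus $\theta$ is evaluation at an element of $\Gamma$, and $f,f'$
are translates.

(d) Put $a:=\rho(\Gamma_0)$ and $b:=\rho(\Gamma/\Gamma_0)$. Let $f\ne0$ and
$f'$ have the same correlations up to order $2ab$, and put $F:=f^{\{1\}}$
and $F':=f'^{\{1\}}$. Let $\tilde F(g\Gamma_0)$ be the family of all
correlations of order at most $a$ of the function $x\mapsto F(gx)$ on
$\Gamma_0$, and define $\tilde F'$ likewise. These are finitely supported
functions on $\Gamma/\Gamma_0$. Suppressing coordinate indices, a
correlation of $\tilde F$ of order $j\le b$ has the form
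\[
\sum_{g\Gamma_0}\prod_{l=1}^j\sum_{x\in\Gamma_0}\prod_iF(gz_lxy_{l,i})
=\sum_{x_2,\dots,x_j\in\Gamma_0}\ \sum_{g\in\Gamma}\
\prod_{l,i}F(gx_lz_ly_{l,i}),
\]
where $x_1:=1$ and we have used normality. This is a sum of correlations of
$F$ of order at most $ab$. Hence $\tilde F$ and $\tilde F'$ are translates.
Take $g$ with $F(g)\ne0$ and $g'$ with
$\tilde F'(g'\Gamma_0)=\tilde F(g\Gamma_0)$. Then $x\mapsto F(gx)$ and
$x\mapsto F'(g'x)$ are translates on $\Gamma_0$, and \eqref{eShare}
applies.
\end{proof}

\begin{theorem}\label{tFun}
For every $m$ there is an integer $\rho_m$ such that
$\rho(\Gamma)\le\rho_m$ for every field $K$ of characteristic zero and
every subgroup $\Gamma\le\GL_m(K)$.
\end{theorem}

\begin{proof}
A finitely generated subgroup of $\GL_m(K)$ lies in $\GL_m(R)$ for a
finitely generated $\QQ$-algebra $R\subseteq K$. By the Nullstellensatz,
there is a homomorphism $R\to\Qb$ which kills none of finitely many given
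non-zero elements. By Lemma~\ref{lRho}(a), it therefore suffices to treat
$\Gamma=\GL_m(\Qb)$.

The upper triangular group has a normal series whose factors are
$(\Qb^*)^m$ and $m-1$ torsion-free abelian groups. By Lemma~\ref{lRho} and
the definition of $J(m)$, there is thus a bound $\rho^*\ge4$, depending
only on $m$, for $\rho(\Lambda)$ as $\Lambda$ runs through the virtually
solvable subgroups of $\Gamma$.

Let $f\ne0$ and $f'$ have the same correlations up to order
$\rho_m:=(\kappa(m)+1)\rho^*$. Apply Theorem~\ref{tPat} to the support $S$
of $f$, obtaining $T$. Then $F:=f^T$ and $F':=f'^{\,T}$ have the same
correlations up to order $\rho^*$. The support $E=E_S(T)$ of $F$ generates
a virtually solvable group $\Lambda$.

If $F_0$ is the first coordinate of $F$, then $\sum_gF_0(g)^2F_0(gy)^2$ is
non-zero precisely when $y\in E^{-1}E$. So the support $E'$ of $F'$
satisfies $E'^{-1}E'=E^{-1}E$, and in particular is non-empty. After
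translating $f'$ we may assume $1\in E'$, and then $E'\subseteq\Lambda$.
Now $F$ and $F'$ are functions on $\Lambda$ with the same correlations up
to order $\rho(\Lambda)$. They are translates, and \eqref{eShare} finishes
the proof.
\end{proof}

\section{The case of arbitrary configurations}\label{sMain}

We are ready for the main result. The idea of fixing a small
sub-configuration and recording how the whole set looks from each of its
copies goes back at least to~\cite{PRS}. Some care is needed because the
configuration need not contain a projective frame.

\begin{theorem}\label{tMain}
Let $d\ge1$ and $k\ge k(d):=(2d+2)\rho_{(d+1)^2}$. Let $K$ be a field of
characteristic zero and let $G\le\PGL_{d+1}(K)$ be any subgroup. Then every
finite set $A\subseteq\PP^d(K)$ with $|A|\ge k$ is reconstructible from
$k$-subsets modulo~$G$.
\end{theorem}

\begin{proof}
Let $V\subseteq K^{d+1}$ be the span of $A$. For a set $T$ of points
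spanning $V$, let $\cR(T)$ be the algebra of endomorphisms of $V$ for which
every point of $T$ is an eigenline. Put $\cR:=\cR(A)$. Start with a basis
of $V$ taken from $A$, and add points of $A$ as long as this lowers
$\dim\cR(T)$. We obtain $T\subseteq A$ with $|T|\le2d+1$ and
$\cR(T)=\cR$.

Being a unital algebra of diagonal matrices, $\cR$ consists of the maps
which are scalar on each summand of some decomposition
$V=V_1\oplus\dots\oplus V_s$. Its common eigenlines form the set
$Y:=\bigcup_i\PP(V_i)$, which contains $A$. The group
\[
G_Y:=\{g\in G\mid gV=V,\ g\cR g^{-1}=\cR\}
\]
permutes the $V_i$ and so acts on $Y$. We claim that
\begin{equation}\label{eY}
g\in G\ \text{ and }\ gT\subseteq Y\quad\Longrightarrow\quad g\in G_Y.
\end{equation}
Indeed, $gV\subseteq V$ and $g\cR g^{-1}=\cR(gT)\supseteq\cR$, and both
inclusions are equalities for reasons of dimension.

Let $\Gamma$ be the group of permutations of $Y$ induced by $G_Y$. For
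$g\in G_Y$, each of the following conditions is equivalent to
$g|_V\in\cR$: that $g$ fixes $T$ pointwise, that it fixes $Y$ pointwise,
and that it acts trivially by conjugation on $\bigoplus_i\End(V_i)$. Hence
an element of $\Gamma$ is determined by its values on $T$, and $\Gamma$
embeds in $\GL_m(K)$ with $m:=(d+1)^2$.

Now let $\mu_{k,G}(B)=\mu_{k,G}(A)$. Replacing $B$ by an equivalent set, we
may assume $T\subseteq B$. For each $b\in B$, some $g\in G$ maps
$T\cup\{b\}$ into $A$. By~\eqref{eY} we have $g\in G_Y$, so $b\in Y$. Thus
$B\subseteq Y$. Define $F_A\colon\Gamma\to\QQ^Y$ by
\[
F_A(\gamma):=\begin{cases}
\text{the indicator function of }\gamma^{-1}A&\text{if }\gamma T\subseteq A,\\
0&\text{otherwise,}
\end{cases}
\]
and define $F_B$ likewise. Both functions have finite support.

Take $z_1,\dots,z_j\in\Gamma$ and $y_1,\dots,y_j\in Y$ with $j\le\rho_m$.
Let $x$ be the tuple which lists the points of $z_iT$ and the point
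$z_iy_i$, for $i=1,\dots,j$. Its length is at most $(2d+2)j\le k$. The
correlation $\sum_\gamma\prod_iF_A(\gamma z_i)_{y_i}$ counts the
$\gamma\in\Gamma$ such that $\gamma x$ has all entries in $A$. Different
$\gamma$ give different tuples. By~\eqref{eY}, every $g\in G$ which moves
$x$ into $A$ lies in $G_Y$. So this correlation is the number of tuples in
$Gx$ with all entries in $A$. The same holds for $B$.

By~\eqref{eTuple}, $F_A$ and $F_B$ have the same correlations up to order
$\rho_m$. By Theorem~\ref{tFun} they are translates, so
$F_B(\gamma)=F_A(1)$ for some $\gamma\in\Gamma$. This says that
$\gamma^{-1}B=A$.
\end{proof}

\section{Other groups and other fields}\label{sOther}

Since Theorem~\ref{tMain} allows any subgroup, it applies to every action
which can be realized by projective transformations in characteristic zero.
Examples are the usual actions on spheres, hyperbolic spaces and
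Grassmannians. Taking an affine chart gives the following extension of the
planar theorem of~\cite{PRS} to all dimensions, with a larger constant.

\begin{cor}\label{cEuclid}
Every finite subset of $\RR^d$ with at least $k(d)$ points is
reconstructible from $k(d)$-subsets modulo any group of affine
transformations. This includes the groups of rigid motions, of isometries,
of similarities, and of volume-preserving affine maps.
\end{cor}

We close with two examples which limit possible improvements. The first
uses a separate prime for each of $d+1$ dependent characters, in the spirit
of the known examples for abelian groups~\cite{GM,CO}.

\begin{ex}\label{exReal}
Let $d\ge2$. We construct arbitrarily large subsets of $\PP^d(\RR)$ which
are not reconstructible from $(2d+1)$-subsets modulo $\PGL_{d+1}(\RR)$.

Take distinct primes $q_0,\dots,q_d\ge5$. Let $C\cong\ZZ/q_0\cdots q_d$ be
generated by a rotation in the first two coordinates. Let
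$W\le\PGL_{d+1}(\RR)$ be the group of the classes of the matrices
$\diag(s_0,\dots,s_d)$ with $s_i=\pm1$. Each element of $W$ acts on $C$ by
$\pm1$, and we put $\Gamma:=C\rtimes W$. Define characters
$\chi_i:=s_is_{i+1}$ of $W$, with indices modulo $d+1$. The vectors
$\chi(w):=(\chi_i(w))_i$ are precisely the sign vectors with product~$1$.
With $D_1:=\{\pm1\}$ and $D_{-1}:=\{\pm2\}$, put
\[
S_i^{\,\sigma}:=\{cw\in\Gamma\mid c\bmod q_i\in D_{\sigma\chi_i(w)}\}
\qquad(\sigma=\pm1).
\]
Let $L\ge3d+5$, and take points $x_0,\dots,x_L$ whose affine coordinates
are algebraically independent over the field $K_0$ of real algebraic
numbers. For a sign vector $e=(e_0,\dots,e_d)$, define
\[
A_e:=\bigcup_{i\le d}S_i^{\,e_i}x_i\ \cup\ \bigcup_{i>d}\Gamma x_i.
\]
Then $wA_e=A_{e\chi(w)}$ for $w\in W$.

Let $U\subseteq\bigcup_i\Gamma x_i$ have $2d+1$ points, and let $N_e(U)$ be
the number of $\gamma\in\Gamma$ with $\gamma U\subseteq A_e$. This number
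is unchanged if we change an even number of signs in $e$. For some $i\le d$
the set $U$ has at most one point in $\Gamma x_i$. Let $C_i\le C$ be the
subgroup of order $q_i$. On each coset $C_i\gamma$, the conditions imposed
by the points of $U$ outside $\Gamma x_i$ are constant. The condition
imposed by a point in $\Gamma x_i$ holds for exactly two elements of the
coset, whatever $e_i$ is. So $N_e(U)$ does not depend on $e_i$, and hence
does not depend on $e$ at all. Therefore all $A_e$ have the same
$(2d+1)$-subsets modulo $\Gamma$, and so modulo $\PGL_{d+1}(\RR)$.

Suppose that $gA_e=A_{e'}$. The images of $x_{d+1},\dots,x_{2d+2}$
determine $g$, so $g$ is defined over the field generated by $K_0$ and at
most $2d+4$ of the $x_i$. Choose $j>d$ such that $x_j$ is not one of these,
and write $gx_j=\gamma x_l$ with $\gamma\in\Gamma$. Algebraic independence
forces first $l=j$ and then $g=\gamma$. Write $\gamma=cw$. For each $i$,
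the sets $D_{e_i\chi_i(w)}$ and $D_{e_i'}$ are then translates in
$\ZZ/q_i$. As $q_i\ge5$, this implies $e'=e\chi(w)$. Thus $A_e$ and
$A_{e'}$ are inequivalent whenever $\prod e_i\ne\prod e_i'$.

For $d=2$, no three points of $A_e$ are collinear. Indeed, each orbit lies
on a smooth conic $X_0^2+X_1^2=\lambda X_2^2$, and each point is generic
with respect to the other orbits. So the invariants $a$ and $b$
of~\cite{BK} are defined on all $5$-subsets, and they have the same joint
distribution on two inequivalent configurations.
\end{ex}

\begin{ex}\label{exCharP}
Let $K$ be an infinite field of characteristic $p>0$, and let $d,k\ge1$. We
find a subset of $\PP^d(K)$ with at least $k$ points which is not
reconstructible from $k$-subsets modulo $\PGL_{d+1}(K)$.

Let $q>3(k+1)$ be a power of $p$, and let $E$ be the additive group of
polynomials of degree less than $k$ over $\FF_q$. Embed $E$ in the additive
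group of $K$, and choose elements $\xi_t\in K$, for $t\in\FF_q$, in
distinct cosets of $E$. For a function $a\colon\FF_q\to\FF_q$ put
\[
A_a:=\{\xi_t+e\mid t\in\FF_q,\ e\in E,\ e(t)=a(t)\}.
\]
We regard this set of $q^k$ points as lying on a fixed line of $\PP^d(K)$.

Given $a,a'$ and $I\subseteq\FF_q$ with $|I|\le k$, some $e\in E$ agrees
with $a'-a$ on $I$. Translation by $e$ matches the $k$-subsets of $A_a$
which meet exactly the cosets indexed by $I$ with the corresponding subsets
of $A_{a'}$. So all $q^q$ sets $A_a$ have the same $k$-subsets modulo
$\PGL_{d+1}(K)$. They all lie in one set of $q^{k+1}$ points, and a
projective transformation of the line is determined by the images of three
points. Hence each $A_a$ is equivalent to at most $q^{3(k+1)}<q^q$ of them.
\end{ex}

\begin{remark}
By Theorem~\ref{tMain} and Example~\ref{exCharP}, for an infinite field $K$
a bound valid for all finite subsets of $\PP^d(K)$ exists if and only if
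$K$ has characteristic zero. Over $\RR$ and for $d\ge2$, the least such
bound is at least $2d+2$, while the generic value is exactly $d+3$. The
upper bound given by our proof is very large and depends on the constant in
the height gap theorem. The optimal value remains open, even for $d=2$.
\end{remark}

\end{document}
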